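\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Ric}{{\rm Ric}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Weak scalar curvature bounds and Ricci flow]{A short proof that Ricci flow preserves weak scalar curvature lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang, Sheng and Zhang proved that a distributional lower bound on the scalar curvature of a $W^{1,p}$ metric, $n<p\le\infty$, on a closed $n$-manifold becomes a pointwise bound under the Ricci flow. We give a short proof of their theorem. Smooth approximations of the metric almost satisfy the bound in terms of the lowest eigenvalue of $-\eps\Delta+R$ with $\eps\to0$, and the maximum principle shows that this eigenvalue does not decrease along the flow. No estimate on the flow is needed beyond Simon's existence theorem for continuous metrics.
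\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many lower curvature bounds remain meaningful for metrics that are not twice differentiable. For sectional curvature this leads to Alexandrov spaces (see, e.g. \cite{BBI}), and for Ricci curvature to limit spaces and curvature-dimension conditions (see, e.g. \cite{CC}, \cite{LV}).

For scalar curvature there are several weak notions, and Hamilton's Ricci flow \cite{Ham} is a natural way to compare them. Simon \cite{Si} showed that the flow can start from any continuous metric on a closed manifold. Bamler \cite{Ba} used the flow to reprove Gromov's theorem \cite{Gr} on $C^0$ limits, and Burkhardt-Guim \cite{Bu} used it to define scalar curvature lower bounds for continuous metrics. For metrics with one weak derivative, the scalar curvature is also defined as a distribution, see LeFloch and Mardare \cite{LM} and Lee and LeFloch \cite{LL}.

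McFeron and Sz\'ekelyhidi \cite{MS} and Shi and Tam \cite{ST} proved that the flow preserves scalar curvature lower bounds for certain metrics that are smooth off a singular set. Jiang, Sheng and Zhang \cite{JSZ} then treated distributional bounds for all $W^{1,p}$ metrics with $p>n$. They test the scalar curvature against a solution of the conjugate heat equation. To control that solution down to $t=0$, they prove Sobolev and curvature estimates for the flow by Moser iteration. Their method was developed further by Litzinger and Simon \cite{LS} for almost continuous $W^{1,2+\sigma}$ metrics, and by Lee, Litzinger and Simon \cite{LLS} for $L^\infty\cap W^{1,n}$ metrics; see also Lee and Liu \cite{LeLi}. On asymptotically flat manifolds, Hafemann \cite{Haf} instead controls the curvature of mollified metrics by a Friedrichs lemma and corrects it by a conformal change; see also \cite{GH}.

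We give a short proof of the main theorem of \cite{JSZ}. Throughout, $M^n$ is a compact smooth manifold without boundary and $n\ge2$. We assume that $M$ is connected, since components can be treated separately.

\begin{theorem}[\cite{JSZ}]\label{thm:main}
Let $g\in W^{1,p}(M)$, $n<p\le\infty$, be a metric satisfying $R_g\ge a$ in the distributional sense, where $a\in\mathbb R$. Then the Ricci flow $g(t)$, $t\in(0,T_0]$, starting from $g$ satisfies $R_{g(t)}\ge a$ on $M$ for every $t\in(0,T_0]$.
\end{theorem}

The two consequences drawn in \cite{JSZ} follow in the same way as there.

\begin{corollary}[\cite{JSZ}]\label{cor:main}
Let $g$ be as in Theorem \ref{thm:main}.
\begin{itemize}
\item[(1)] The bound $R_g\ge a$ holds in the sense of \cite{Bu}.
\item[(2)] If $a=0$ and $M$ has no smooth metric of positive scalar curvature, then $(M,g)$ is isometric, as a metric space, to a Ricci flat manifold.
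\end{itemize}
\end{corollary}

The idea of the proof is to use a weaker inequality that passes both to smooth approximations and along the flow. For a smooth metric $g$ and $\eps>0$, let
\begin{equation}\label{eq:lambda}
\lambda_\eps(g)=\inf\left\{\int_M\big(\eps|\nabla u|^2+R_g u^2\big)\,d\mu_g\ :\ u\in C^\infty(M),\ \int_M u^2\,d\mu_g=1\right\}
\end{equation}
be the lowest eigenvalue of $-\eps\Delta+R_g$. Smooth approximations $g_m$ of a $W^{1,p}$ metric with $R_g\ge a$ need not satisfy any uniform pointwise bound. But the H\"older and Sobolev inequalities give $\lambda_{\eps_m}(g_m)\ge a-\eps_m$ for some $\eps_m\to0$. The Ricci flow preserves this inequality with no loss. At a positive time the flows converge smoothly, so the gradient term disappears in the limit and $R\ge a$ is left.

\begin{remark}
The ingredients have known sources. The monotonicity of $\lambda_\eps$ is due to Perelman \cite{Pe} for $\eps=4$, and to Li \cite{Li} and Cao \cite{Ca} for $0<\eps\le4$. We prove it in full, by a pointwise identity whose case $\eps=4$ appears in Streets \cite{Str}. The estimate in Lemma \ref{lem:approx} is a form of the approximation estimates in \cite{JSZ0} and \cite[Lemma 2.2]{JSZ}, and it is also proved in full. Our contribution is to join the two by letting $\eps\to0$ with the approximation. This replaces the a priori estimates of \cite[Sections 3 and 4]{JSZ}.
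\end{remark}

\begin{remark}
The same proof covers $g\in C^0\cap W^{1,n}$ when $n\ge3$, see Theorem \ref{thm:general}. That case is contained in \cite{LS} and \cite{LLS}, whose more general theorems we do not reprove.
\end{remark}

\vskip 3mm
\noindent
\textbf{Organization:}
In Section 2 we bound $\lambda_\eps$ for smooth approximations of the metric (Lemma \ref{lem:approx}). In Section 3 we recall the Ricci flow starting from a continuous metric. In Section 4 we prove the monotonicity of $\lambda_\eps$ (Proposition \ref{prop:mono}). Section 5 contains the proofs of Theorem \ref{thm:main} and Corollary \ref{cor:main}, and Section 6 a question.

\section{Approximation of singular metrics}

Fix a smooth metric $h$ on $M$. The connection $\tilde\nabla$, the dot product and the norms $\|\cdot\|_p$ of $L^p$ refer to $h$. For a metric $g\in C^0\cap W^{1,2}(M)$, put $\rho=d\mu_g/d\mu_h$ and
\begin{align*}
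\Gamma^k_{ij}&=\tfrac12g^{kl}\big(\tilde\nabla_ig_{jl}+\tilde\nabla_jg_{il}-\tilde\nabla_lg_{ij}\big),
\qquad V^k=g^{ij}\Gamma^k_{ij}-g^{ik}\Gamma^j_{ji},\\
F&={\rm tr}_g\Ric_h-\Gamma^k_{ij}\tilde\nabla_kg^{ij}+\Gamma^j_{ji}\tilde\nabla_kg^{ik}
+g^{ij}\big(\Gamma^k_{kl}\Gamma^l_{ij}-\Gamma^k_{jl}\Gamma^l_{ik}\big).
\end{align*}
If $g$ is smooth, then $R_g=\tilde\nabla_kV^k+F$. This motivates the following definition, which does not depend on $h$.

\begin{definition}[\cite{LM}, \cite{LL}]
For $a\in\mathbb R$ and $\varphi\in C^\infty(M)$, set
\begin{equation}\label{eq:def}
\langle R_g-a,\varphi\rangle=\int_M\big(-V\cdot\tilde\nabla(\varphi\rho)+(F-a)\varphi\rho\big)\,d\mu_h.
\end{equation}
We say that $R_g\ge a$ \emph{in the distributional sense} if this is nonnegative whenever $\varphi\ge0$.
\end{definition}

For smooth $g$, integration by parts shows that \eqref{eq:def} equals $\int_M(R_g-a)\varphi\,d\mu_g$.

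\begin{lemma}\label{lem:approx}
Let $g\in C^0\cap W^{1,p}(M)$, where $n\le p<\infty$ and $p>2$, and suppose that $R_g\ge a$ in the distributional sense. Then there are smooth metrics $g_m$ converging uniformly to $g$, and positive numbers $\eps_m\to0$, such that
\[
\lambda_{\eps_m}(g_m)\ge a-\eps_m .
\]
\end{lemma}

\begin{proof}
By a partition of unity and convolution in charts, choose smooth metrics $g_m$ converging to $g$ both uniformly and in $W^{1,p}$. Expanding \eqref{eq:def} gives
\[
\langle R_g-a,\varphi\rangle=\int_M\big(X_g\cdot\tilde\nabla\varphi+Y_g\,\varphi\big)\,d\mu_h,
\qquad X_g=-\rho V,\quad Y_g=(F-a)\rho-V\cdot\tilde\nabla\rho .
\]
Recall that $\tilde\nabla_k\rho=\frac12\rho g^{ij}\tilde\nabla_kg_{ij}$ and $\tilde\nabla g^{-1}=-g^{-1}(\tilde\nabla g)g^{-1}$. Thus $X_g$ is linear in $\tilde\nabla g$ and $Y_g$ is a polynomial of degree at most two in $\tilde\nabla g$, with coefficients that are continuous functions of $x$ and $g(x)$. The coefficients for $g_m$ converge uniformly to those for $g$, so
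\[
\sigma_m:=\|X_{g_m}-X_g\|_p+\|Y_{g_m}-Y_g\|_{p/2}\longrightarrow0 .
\]

Let $q=2p/(p-2)$, so that $\frac1p+\frac1q=\frac12$. Then $q<\infty$, and $q\le 2n/(n-2)$ if $n\ge3$. Hence $W^{1,2}(M)$ embeds continuously in $L^q(M)$. For any $u\in C^\infty(M)$ we have $\langle R_g-a,u^2\rangle\ge0$, and therefore
\begin{align*}
\int_M(R_{g_m}-a)u^2\,d\mu_{g_m}
&\ge\langle R_{g_m}-a,u^2\rangle-\langle R_g-a,u^2\rangle\\
&=\int_M\Big(2u\,(X_{g_m}-X_g)\cdot\tilde\nabla u+(Y_{g_m}-Y_g)u^2\Big)\,d\mu_h\\
&\ge-\sigma_m\big(2\|u\|_q\|\tilde\nabla u\|_2+\|u\|_q^2\big)\\
&\ge-C\sigma_m\int_M\big(|\nabla u|_{g_m}^2+u^2\big)\,d\mu_{g_m}.
\end{align*}
The third line is H\"older's inequality. The fourth is the Sobolev inequality for $h$ together with the uniform equivalence of $g_m$ and $h$, so $C$ is independent of $m$ and $u$. The lemma follows with $\eps_m=C\sigma_m+1/m$.
\end{proof}

\section{Ricci flow from continuous metrics}

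This section only recalls the construction of the flow in Theorem \ref{thm:main}. A family of smooth metrics $g(t)$ is a \emph{Ricci flow} if $\partial_tg=-2\Ric_g$.

\begin{definition}
A family of smooth metrics $\bar g(t)$ is an \emph{$h$-flow} if
\[
\partial_t\bar g=-2\Ric_{\bar g}+\mathcal L_W\bar g,\qquad W^k=\bar g^{ij}\Gamma^k_{ij},
\]
where $\Gamma$ is the tensor of Section 2 formed from $\bar g(t)$.
\end{definition}

If the diffeomorphisms $\Phi_t$ solve $\partial_t\Phi_t=-W\circ\Phi_t$, then $\Phi_t^*\bar g(t)$ is a Ricci flow. We use Simon's existence theorem, which concerns continuous metrics and involves no curvature hypothesis on them.

\begin{theorem}[{\cite[Theorems 1.1 and 5.2, and their proof]{Si}}]\label{thm:simon}
There is $\eta(n)>0$ with the following property. Let $g$ be a continuous metric and $h$ a smooth metric on $M$ with $\sup_M|g-h|_h<\eta(n)$. Then there is $T_0=T_0(n,h)>0$ such that, for any smooth metrics $g_m$ converging uniformly to $g$:
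\begin{itemize}
\item[(1)] for large $m$, the $h$-flow $\bar g_m(t)$ with $\bar g_m(0)=g_m$ exists and is smooth on $M\times[0,T_0]$;
\item[(2)] a subsequence converges smoothly on compact subsets of $M\times(0,T_0]$ to an $h$-flow $\bar g(t)$;
\item[(3)] $\bar g(t)\to g$ uniformly as $t\to0$, and $|\tilde\nabla\bar g(t)|\le Ct^{-1/2}$.
\end{itemize}
\end{theorem}

As in \cite{JSZ}, the \emph{Ricci flow starting from $g$} is $g(t)=\Phi_t^*\bar g(t)$, $t\in(0,T_0]$, where we normalize $\Phi_{T_0}={\rm id}$.

\begin{remark}\label{rmk:unique}
The choices made here do not matter. Since $|W|\le Ct^{-1/2}$, the maps $\Phi_t$ converge uniformly to a continuous surjection as $t\to0$, and $(\Phi_t)_*g(t)\to g$ uniformly. A Ricci flow admitting a smooth family of diffeomorphisms with these two properties is called \emph{regularizing} for $g$. By \cite[Theorem 1.1]{Bu}, two regularizing flows for $g$ differ by a fixed diffeomorphism while both exist. Also, once $R\ge a$ holds at a positive time, it persists by the maximum principle. So Theorem \ref{thm:main} for one choice of $h$ and $g_m$ implies it for every regularizing flow, on its whole time interval. This is our only use of uniqueness.
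\end{remark}

\section{Heat equation and the lowest eigenvalue}

All metrics in this section are smooth. The operators $\nabla$ and $\Delta$, the norms and the measure $d\mu$ are those of $g(t)$.

\begin{proposition}[\cite{Pe}, \cite{Li}, \cite{Ca}]\label{prop:mono}
Let $g(t)$ be a smooth Ricci flow on $M\times[0,T]$, and let $0<\eps\le4$. Then $\lambda_\eps(g(t))\ge\lambda_\eps(g(0))$ for all $t\in[0,T]$.
\end{proposition}

\begin{proof}
Put $\lambda=\lambda_\eps(g(0))$. At $t=0$, the operator $-\eps\Delta+R$ has a smooth positive first eigenfunction, which we write as $e^{-f_0}$. Let $f$ solve the heat equation $\partial_tf=\Delta f$ on $M\times[0,T]$ with $f(\cdot,0)=f_0$, and define
\[
S=R+\eps\big(\Delta f-|\nabla f|^2\big).
\]
The eigenvalue equation says exactly that $S\equiv\lambda$ at $t=0$.

We have the standard identities
\begin{align*}
(\partial_t-\Delta)R&=2|\Ric|^2,\\
(\partial_t-\Delta)\Delta f&=2\langle\Ric,\nabla^2f\rangle,\\
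(\partial_t-\Delta)|\nabla f|^2&=-2|\nabla^2f|^2.
\end{align*}
The first is Hamilton's formula \cite{Ham}. The second holds because $\partial_tg^{ij}=2R^{ij}$, while the variation of the Christoffel symbols has trace $-2\nabla^jR_j^k+\nabla^kR=0$. The third is Bochner's formula combined with $\partial_t|\nabla f|^2=2\Ric(\nabla f,\nabla f)+2\langle\nabla\Delta f,\nabla f\rangle$. Together they give
\[
(\partial_t-\Delta)S=2\Big|\Ric+\frac\eps2\nabla^2f\Big|^2+\frac{\eps(4-\eps)}2|\nabla^2f|^2\ge0 .
\]
By the maximum principle, $S\ge\lambda$ on $M\times[0,T]$. Hence, at any time $t$ and for any $u\in C^\infty(M)$, integration by parts yields
\begin{align*}
\lambda\int_Mu^2\,d\mu\le\int_MSu^2\,d\mu
&=\int_M\Big(Ru^2-2\eps u\langle\nabla u,\nabla f\rangle-\eps u^2|\nabla f|^2\Big)\,d\mu\\
&=\int_M\Big(Ru^2+\eps|\nabla u|^2-\eps|\nabla u+u\nabla f|^2\Big)\,d\mu .
\end{align*}
Dropping the last square gives $\lambda_\eps(g(t))\ge\lambda$.
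\end{proof}

\section{Proof of the main theorem}

For $p>n$ we have $W^{1,p}\subset C^0$ and $p>2$, and moreover $W^{1,\infty}\subset W^{1,n+1}$. Theorem \ref{thm:main} is therefore contained in the following statement.

\begin{theorem}\label{thm:general}
Let $g\in C^0\cap W^{1,p}(M)$, where $n\le p<\infty$ and $p>2$. If $R_g\ge a$ in the distributional sense, then the Ricci flow starting from $g$ satisfies $R_{g(t)}\ge a$ on $M$ for every $t\in(0,T_0]$.
\end{theorem}

\begin{proof}
Take $g_m$ and $\eps_m$ from Lemma \ref{lem:approx}. After passing to a subsequence, we may assume that $\eps_m\le4$ and that the $h$-flows $\bar g_m(t)$ converge to $\bar g(t)$ as in Theorem \ref{thm:simon}. Each $\bar g_m(t)$ differs by diffeomorphisms from the smooth Ricci flow starting from $g_m$, and $\lambda_\eps$ is invariant under diffeomorphisms. So Proposition \ref{prop:mono} gives
\[
\lambda_{\eps_m}(\bar g_m(t))\ge\lambda_{\eps_m}(g_m)\ge a-\eps_m .
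\]
Fix $t\in(0,T_0]$ and $u\in C^\infty(M)$. By \eqref{eq:lambda},
\[
\int_M\big(R_{\bar g_m(t)}-a\big)u^2\,d\mu_{\bar g_m(t)}
\ge-\eps_m\int_M\big(|\nabla u|^2_{\bar g_m(t)}+u^2\big)\,d\mu_{\bar g_m(t)}.
\]
Since $\bar g_m(t)\to\bar g(t)$ smoothly and $\eps_m\to0$, we obtain
\[
\int_M\big(R_{\bar g(t)}-a\big)u^2\,d\mu_{\bar g(t)}\ge0 .
\]
As $u$ is arbitrary and $R_{\bar g(t)}$ is continuous, $R_{\bar g(t)}\ge a$ everywhere. The same is then true of the isometric metric $g(t)=\Phi_t^*\bar g(t)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The definition in \cite{Bu} asks that a regularizing flow satisfy the bound asymptotically, on shrinking balls, as $t\to0$. By Theorem \ref{thm:main} the bound holds at all points and all positive times, which proves (1).

For (2), we know that $R_{g(t)}\ge0$. If $R$ were positive at some point of $M\times(0,T_0)$, the strong maximum principle would give $R_{g(T_0)}>0$, contrary to assumption. So $R\equiv0$, and $\partial_tR=\Delta R+2|\Ric|^2$ forces $\Ric\equiv0$. Thus $g(t)$ is constant in $t$, and every $\bar g(t)$ is isometric to the Ricci flat metric $g(T_0)$. Since $\bar g(t)\to g$ uniformly, the compact spaces $(M,g)$ and $(M,g(T_0))$ have Gromov--Hausdorff distance zero, so they are isometric.
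\end{proof}

\section{Further questions}

The condition $p\ge n$ was used only for the Sobolev embedding in Lemma \ref{lem:approx}. By \cite{LS}, the conclusion of Theorem \ref{thm:general} also holds for continuous $W^{1,p}$ metrics with $2<p<n$, where that embedding fails. The case $p=2$ is stated there as open.

\textbf{Question:} Is there a quantity, monotone along the Ricci flow, that can replace $\lambda_\eps$ in the above argument when $2\le p<n$?

\begin{thebibliography}{JSZ23}

\bibitem[Ba16]{Ba} R. Bamler, A Ricci flow proof of a result by Gromov on lower bounds for scalar curvature, Math. Res. Lett. 23 (2016), 325--337.

\bibitem[BBI01]{BBI} D. Burago, Y. Burago, S. Ivanov, A course in metric geometry, Graduate Studies in Mathematics 33, Amer. Math. Soc., 2001.

\bibitem[Bu19]{Bu} P. Burkhardt-Guim, Pointwise lower scalar curvature bounds for $C^0$ metrics via regularizing Ricci flow, Geom. Funct. Anal. 29 (2019), 1703--1772.

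\bibitem[Ca08]{Ca} X. Cao, First eigenvalues of geometric operators under the Ricci flow, Proc. Amer. Math. Soc. 136 (2008), 4075--4078.

\bibitem[CC97]{CC} J. Cheeger, T. H. Colding, On the structure of spaces with Ricci curvature bounded below. I, J. Differential Geom. 46 (1997), 406--480.

\bibitem[GH26]{GH} M. Graf, E. Hafemann, Coordinate isoperimetric mass and a positive mass theorem for distributional scalar curvature, arXiv:2610.08615.

\bibitem[Gr14]{Gr} M. Gromov, Dirac and Plateau billiards in domains with corners, Cent. Eur. J. Math. 12 (2014), 1109--1156.

\bibitem[Haf26]{Haf} E. Hafemann, A low-regularity Riemannian positive mass theorem for non-spin manifolds with distributional curvature, arXiv:2602.03451.

\bibitem[Ham82]{Ham} R. Hamilton, Three-manifolds with positive Ricci curvature, J. Differential Geom. 17 (1982), 255--306.

\bibitem[JSZ22]{JSZ0} W. Jiang, W. Sheng, H. Zhang, Removable singularity of positive mass theorem with continuous metrics, arXiv:2012.14041.

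\bibitem[JSZ23]{JSZ} W. Jiang, W. Sheng, H. Zhang, Weak scalar curvature lower bounds along Ricci flow, arXiv:2110.12157.

\bibitem[LL15]{LL} D. Lee, P. LeFloch, The positive mass theorem for manifolds with distributional curvature, Comm. Math. Phys. 339 (2015), 99--120.

\bibitem[LLS26]{LLS} M.-C. Lee, F. Litzinger, M. Simon, Spaces with distributional scalar curvature bounded from below: Optimal regularity and positive mass, arXiv:2606.23272.

\bibitem[LeL24]{LeLi} M.-C. Lee, S. S. Y. Liu, Ricci-DeTurck flow from initial metric with Morrey-type integrability condition, arXiv:2407.06575.

\bibitem[LM07]{LM} P. LeFloch, C. Mardare, Definition and stability of Lorentzian manifolds with distributional curvature, Port. Math. 64 (2007), 535--573.

\bibitem[Li07]{Li} J.-F. Li, Eigenvalues and energy functionals with monotonicity formulae under Ricci flow, Math. Ann. 338 (2007), 927--946.

\bibitem[LS25]{LS} F. Litzinger, M. Simon, Ricci--DeTurck flow of almost continuous $L^2$-metrics, and metrics with distributional scalar curvature bounded from below, arXiv:2511.23234.

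\bibitem[LV09]{LV} J. Lott, C. Villani, Ricci curvature for metric-measure spaces via optimal transport, Ann. of Math. (2) 169 (2009), 903--991.

\bibitem[MS12]{MS} D. McFeron, G. Sz\'ekelyhidi, On the positive mass theorem for manifolds with corners, Comm. Math. Phys. 313 (2012), 425--443.

\bibitem[Pe02]{Pe} G. Perelman, The entropy formula for the Ricci flow and its geometric applications, arXiv:math/0211159.

\bibitem[ST18]{ST} Y. Shi, L.-F. Tam, Scalar curvature and singular metrics, Pacific J. Math. 293 (2018), 427--470.

\bibitem[Si02]{Si} M. Simon, Deformation of $C^0$ Riemannian metrics in the direction of their Ricci curvature, Comm. Anal. Geom. 10 (2002), 1033--1074.

\bibitem[Str22]{Str} J. Streets, Scalar curvature, entropy, and generalized Ricci flow, arXiv:2207.13197.

\end{thebibliography}

\end{document}
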